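\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbf E}}
\def\Fp{\F_p}
\def\ep{{\mathbf e}_p}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title{\bf The Lang--Trotter conjecture on average
below the Fouvry--Murty threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lang--Trotter conjecture for primes $p\le x$ is known on average
over boxes containing $x^{3/2+\eps}$ elliptic curves. We show that
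$x^{5/4+\eps}$ curves suffice, in boxes of any shape with sides at
most $x$, when the curves are ordered by the numerator and denominator
of the $j$-invariant and traces are counted up to sign. The same holds
for supersingular primes of Frey curves. The main tool is a sieve
inequality showing that a fixed set of rational numbers rarely covers
much of an isogeny class modulo $p$. For the curves $Y^2=X^3+aX+b$
we prove the conjecture on average over thin boxes containing only
$x^{1+\eps}$ curves.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\E_{a,b}$ be the curve $Y^2=X^3+aX+b$. If $p>3$ is a prime and
$4a^3+27b^2\not\equiv0\pmod p$, the \emph{trace} of $\E_{a,b}$ at $p$
is $p+1-\#\E_{a,b}(\Fp)$. Write $\pi_{a,b}(t;x)$ for the number of
such primes $p\le x$ at which the trace equals $t$. Lang and
Trotter~\cite{LaTr} predict that, in the absence of complex
multiplication, $\pi_{a,b}(t;x)$ is asymptotic to a constant multiple
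of $\sqrt x/\log x$.

The main theoretical evidence comes from averaging. By the work of
Fouvry and Murty~\cite{FoMu}, David and Pappalardi~\cite{DavPapp} and
Baier~\cite{Baier1}, the mean value of $\pi_{a,b}(t;x)$ over
$|a|\le A$, $|b|\le B$ is asymptotic to $C_t\sqrt x/\log x$, where
$$
C_t=\frac2\pi\prod_{p\,\mid\,t}\frac{p^2}{p^2-1}
\prod_{p\,\nmid\,t}\frac{p(p^2-p-1)}{(p-1)(p^2-1)},
$$
provided that $A,B\ge x^{1/2+\eps}$ and
\begin{equation}
\label{eq:FM}
AB\ge x^{3/2+\eps}.
\end{equation}
Baier~\cite{Baier2} has since relaxed the condition on the shorter
side, but not the exponent $3/2$. For the Sato--Tate law, cyclicity
and divisibility, Banks and Shparlinski~\cite{BaSh} need only
$A,B\ge x^\eps$ and
\begin{equation}
\label{eq:BS}
AB\ge x^{1+\eps}.
\end{equation}
The exponent $1$ is the limit of equidistribution, since a much smaller
box misses most isomorphism classes modulo a prime of size $x$. The
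method of~\cite{BaSh} does not apply to sets as small as one isogeny
class, and the question of improving~\eqref{eq:FM} is raised there.

A second standard way to average is over a rational parameter. Fix
$f,g\in\Z[Z]$ such that
\begin{equation}
\label{eq:nondeg}
\Delta=4f^3+27g^2\ne0\mand j=6912f^3/\Delta\notin\Q,
\end{equation}
and consider the curves $\E(\xi)=\E_{f(\xi),g(\xi)}$ with $\xi$ in
$$
\cF(A,B)=\{a/b~:~1\le a\le A,\ 1\le b\le B,\ \gcd(a,b)=1\}.
$$
Let $\pi_\xi(t;x)$ count the primes $3<p\le x$ for which
$\xi$ is $p$-integral, $\Delta(\xi)\not\equiv0\pmod p$, and $\E(\xi)$
has trace $t$. Upper bounds for its mean value are due to Cojocaru and
Hall~\cite{CojHal}, Cojocaru and Shparlinski~\cite{CojShp}, and Sha and
Shparlinski~\cite{ShaShp}; see also Fugleberg and Walji~\cite{FuWa}.
For example, when $j(Z)=Z$, it is shown in~\cite[Theorem~2]{ShaShp} that
\begin{equation}
\label{eq:ShaShp}
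\sum_{\xi\in\cF(T,T)}\pi_\xi(t;x)\le Tx^{5/4+o(1)}+T^2x^{3/4+o(1)}.
\end{equation}
Recently Ando and Harashita~\cite{AnHa} have obtained an asymptotic
formula for a related family of genus two in the range $T>x^{1+\eps}$.
A mean square estimate for fractions in residue classes, followed by
the Cauchy inequality, leads once more to the
threshold~\eqref{eq:FM}, that is, to $T\ge x^{3/4+\eps}$.

\subsection{Our Results}

We go below~\eqref{eq:FM} in both settings. Throughout, $A,B\le x$.

For every family satisfying~\eqref{eq:nondeg}, we show that the mean
of $\pi_\xi(t;x)$ over $\cF(A,B)$ equals the value predicted by complete
residue systems, with an error $O(x^{1/2-\delta})$, as soon as
\begin{equation}
\label{eq:new1}
AB\ge x^{5/4+\eps}
\end{equation}
(Theorem~\ref{thm:Farey}). We make the main term explicit for two
families. If $j(Z)=Z$, then in the range~\eqref{eq:new1} we obtain
$$
\frac1{\#\cF(A,B)}\sum_{\xi\in\cF(A,B)}
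\frac{\pi_\xi(t;x)+\pi_\xi(-t;x)}2\sim C_t\cdot\frac{\sqrt x}{\log x}
$$
(Corollary~\ref{cor:j}). The traces $t$ and $-t$ are taken together
because the $j$-invariant determines the trace only up to sign. Thus
the Lang--Trotter conjecture holds on average over $j$-invariants of
height $x^{5/8+\eps}$. Corollary~\ref{cor:Frey} is the corresponding
statement for supersingular primes of the Frey curves
$Y^2=X(X-a)(X-b)$.

For the curves $\E_{a,b}$ with $ab\ne0$, we prove the conjecture on
average whenever
\begin{equation}
\label{eq:new2}
\max\{A,B\}\ge x^{1-1/(4m)+\eps}\mand AB\ge x^{1+1/(2m)+\eps}
\end{equation}
for some fixed integer $m\ge2$ (Theorem~\ref{thm:thin}). For $m=2$
this allows $AB=x^{5/4+\eps}$ once the longer side exceeds
$x^{7/8+\eps}$. For large $m$ it reaches the volume~\eqref{eq:BS}.

All of these results are unconditional. They stop short of the
range~\eqref{eq:BS} for boxes of arbitrary shape. In particular, we
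do not improve~\eqref{eq:FM} for the curves $\E_{a,b}$ when $A=B$.

\subsection{Our Method}

For fractions, the exponent $3/2$ cannot be lowered by an argument
which uses only the size of an isogeny class. Indeed, suppose that
$p^{1/2}\le T\le p^{3/4}$. The residues $-u/v$ with coprime
$1\le u,v\le p/(3T)$ are distinct modulo $p$, and for large $p$ there
are $\gg p^{1/2}$ of them. None is congruent to a fraction
$a/b\in\cF(T,T)$, since $0<av+bu<p$. We therefore have to show that an
isogeny class does not consist of residues of this kind.

By the geometry of numbers, this is the only obstruction. A residue
which receives the wrong number of elements of $\cF(A,B)$ is the
reduction of one of about $N=x^2/(AB)$ rational numbers, and this list
does not depend on $p$. Now isogenies of small degree permute an
isogeny class. If the list covers a substantial part of the class, then
many pairs of its members are joined modulo $p$ by such an isogeny. A
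given pair can be so joined for only a few primes, as these divide a
nonzero value of a modular polynomial. There are $N^2$ pairs, while the
isogeny classes for $p\le x$ have about $x^{3/2}$ members in all. This
is a contradiction if $N\le x^{3/4-\eps}$, which
explains~\eqref{eq:new1}.

The argument is in the spirit of the larger sieve of
Gallagher~\cite{Gal}. Counting primes of special reduction as divisors
of the values of a polynomial goes back to the bound $x^{3/4+o(1)}$ for
supersingular primes; see Elkies~\cite{Elk}. For $t=0$ that method
leads to the same exponent $3/4$, but it depends on endomorphisms which
ordinary curves do not have.

For the curves $\E_{a,b}$ we expand the longer side of the box in
additive characters. The shorter side then produces exponential sums
with square roots or cube roots modulo $p$. We bound their high
moments on average over $p$ by taking norms. Kerr, Shkredov,
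Shparlinski and Zaharescu~\cite{KSSZ} have used norms in this way for
the fourth moment, extending earlier work of the last three authors.

\subsection{Notation}

Implied constants, and the functions implied by $o(1)$ as
$x\to\infty$, may depend on $f$, $g$, $\eps$, $m$ and $C$. The letters
$p$ and $\ell$ denote primes greater than $3$, and
$\ep(z)=\exp(2\pi iz/p)$. The \emph{height} of a reduced fraction $a/b$
is $\max\{|a|,|b|\}$. We speak of its reduction modulo $p$ only if
$p\nmid b$. The parameters $A$ and $B$ are positive integers.

\section{Preliminaries}

\subsection{Isogeny classes}

Let $\cI_p(t)$ be the set of $\Fp$-isomorphism classes of elliptic
curves over $\Fp$ with trace $t$. It is empty unless $|t|\le2\sqrt p$.
Recall that $\E_{r,s}\cong\E_{r',s'}$ over $\Fp$ exactly when
$(r',s')=(ru^4,su^6)$ with $u\in\Fp^*$, and that at most six classes
share a $j$-invariant. Let $\cS_p(t)$ be the set of pairs
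$(r,s)\in\Fp^*\times\Fp^*$ for which $\E_{r,s}$ is an elliptic curve of
trace $t$.

The first lemma follows from Deuring's theorem;
see~\cite[Section~1]{Len}.

\begin{lemma}
\label{lem:size}
Uniformly in $t$, we have $\#\cI_p(t)\ll p^{1/2}(\log p)^2$.
\end{lemma}

The second is the evaluation of the main term in~\cite{FoMu} for $t=0$
and in~\cite{DavPapp} in general. The pairs with $rs=0$, which we
have omitted, affect the sum by $O(\log\log x)$.

\begin{lemma}
\label{lem:DP}
For every fixed integer $t$, we have
$$
\sum_{p\le x}\frac{\#\cS_p(t)}{p^2}\sim C_t\cdot\frac{\sqrt x}{\log x}
\qquad(x\to\infty).
$$
\end{lemma}

Let $\Phi_n\in\Z[X,Y]$ be the classical modular polynomial of level
$n$. We say that $\ell$ \emph{splits} for a pair of integers $(n,t)$ if
$\ell\nmid n$ and $t^2-4n$ is a nonzero square modulo $\ell$.

\begin{lemma}
\label{lem:perm}
To each prime $\ell$ which splits for $(p,t)$ one can attach a
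permutation $\sigma_\ell$ of $\cI_p(t)$ with the following property. If
$\ell\ne\ell'$ and $\sigma_\ell(E)=\sigma_{\ell'}(E')$, then
$\Phi_{\ell\ell'}(j(E),j(E'))=0$ in $\Fp$.
\end{lemma}

\begin{proof}
The polynomial $X^2-tX+p$ has distinct roots $\alpha,\beta$ modulo
$\ell$. For $E\in\cI_p(t)$, let $\sigma_\ell(E)$ be the quotient of $E$
by the $\alpha$-eigenspace of Frobenius on $E[\ell]$. This curve is
$\ell$-isogenous to $E$ over $\Fp$, so it has trace $t$. Its
$\beta$-eigenspace is the image of $E[\ell]$, and the quotient by that
subgroup is $E/E[\ell]\cong E$. Hence $\sigma_\ell$ is injective.

If $\sigma_\ell(E)=\sigma_{\ell'}(E')$, then composing one isogeny with
the dual of the other gives an isogeny $E\to E'$ of degree $\ell\ell'$.
This degree is squarefree and prime to $p$, so the isogeny is separable
and cyclic.
\end{proof}

\begin{lemma}
\label{lem:split}
Let $\cL$ be a set of $M\ge1$ primes in $(z,2z]$, where
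$9\le z\le2\sqrt P$. For every integer $t$, there are $O(P/M)$ positive
integers $n\le P$ such that fewer than $M/4$ primes of $\cL$ split for
$(n,t)$.
\end{lemma}

\begin{proof}
Let $\theta_\ell(n)$ be $1$ if $\ell$ splits for $(n,t)$ and $0$
otherwise. This function has period $\ell$ and mean
$\delta_\ell\ge(\ell-3)/(2\ell)\ge1/3$. The Fourier expansion of
$\theta_\ell-\delta_\ell$ involves only the frequencies $h/\ell$ with
$0<h<\ell$, and the squared moduli of its coefficients sum to at
most~$1$. As $\ell$ varies over $\cL$, these frequencies are
$(2z)^{-2}$-spaced modulo $1$. The dual form of the large sieve
inequality (see~\cite[Theorem~7.7]{IwKow}) gives
$$
\sum_{n\le P}\Bigl|\sum_{\ell\in\cL}(\theta_\ell(n)-\delta_\ell)\Bigr|^2
\ll(P+z^2)M\ll PM.
$$
Each of the integers in question contributes at least $(M/12)^2$.
\end{proof}

\begin{lemma}
\label{lem:Phi}
Let $\ell,\ell'>163$ be distinct primes. Let $J,J'$ be rational numbers
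of height at most $H$, neither of which is the $j$-invariant of a curve
with complex multiplication. Then $\Phi_{\ell\ell'}$ vanishes at the
reduction of $(J,J')$ modulo $p$ for only
$O(\ell\ell'\log(\ell\ell'H))$ primes $p$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_{\ell\ell'}(J,J')=0$, and take curves $E,E'$ over
$\Q$ with invariants $J,J'$. There is a cyclic isogeny $\phi:E\to E'$
of degree $\ell\ell'$ over $\overline\Q$. Since
$\mathrm{Hom}(E,E')\cong\Z$, every conjugate of $\phi$ is $\pm\phi$.
Thus the subgroup of order $\ell$ in $\ker\phi$ is Galois stable. This
contradicts the theorem of Mazur~\cite{Maz} that a rational isogeny of
prime degree has degree at most $163$.

Hence $\Phi_{\ell\ell'}(J,J')\ne0$. The polynomial $\Phi_{\ell\ell'}$
has degree $(\ell+1)(\ell'+1)$ in each variable, and by a theorem of
Cohen~\cite{Coh} its coefficients are at most
$\exp(O(\ell\ell'\log(\ell\ell')))$ in absolute value. Clearing
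denominators, we obtain a nonzero integer of size
$\exp(O(\ell\ell'\log(\ell\ell'H)))$ which is divisible by all the
primes in question.
\end{proof}

\subsection{Fractions in residue classes}

For $w\in\Fp$, let $R_p(w)$ be the number of $\xi\in\cF(A,B)$ which
reduce to $w$. Equivalently, $R_p(w)$ counts the points with coprime
coordinates in $(0,A]\times(0,B]$ of the lattice
$$
\Lambda_p(w)=\{(a,b)\in\Z^2~:~a\equiv wb\pmod p\}.
$$
Let $\lambda_p(w)$ be the minimum of $\max\{|a|/A,|b|/B\}$ over the
nonzero points of this lattice.

\begin{lemma}
\label{lem:lattice}
If $A,B,p\le x$ and $w\in\Fp$, then $R_p(w)\le1+2AB/p$ and
$$
R_p(w)=\frac{6AB}{\pi^2p}
+O\left(\frac{AB}{p^2}+\frac{\log x}{\lambda_p(w)}\right).
$$
\end{lemma}

\begin{proof}
Order the points counted by $R_p(w)$ by slope. Two consecutive points
and the origin span a triangle of area at least $p/2$. These triangles
have disjoint interiors and lie in a rectangle of area $AB$. This
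proves the first bound.

Put $\lambda=\lambda_p(w)$. Dividing the coordinates by $A$ and $B$
turns $\Lambda_p(w)$ into a lattice of determinant $p/(AB)$, and
$\lambda^2\le p/(AB)$ by Minkowski's theorem. For every $y>0$, this
lattice has
$$
y^2AB/p+O(y/\lambda)
$$
points in $(0,y]^2$. For $y\ge\lambda$ this is the usual estimate for a
planar lattice. For $y<\lambda$ there are no such points, and
$y^2AB/p\le y/\lambda$.

We detect coprimality by summing $\mu(d)$ over the common divisors
$d\le x$ of $a$ and $b$. The terms with $p\mid d$ contribute
$O(AB/p^2)$. If $p\nmid d$, then $(a/d,b/d)\in\Lambda_p(w)$. Therefore
$$
R_p(w)=\sum_{\substack{d\le x\\ p\,\nmid\,d}}\mu(d)
\left(\frac{AB}{d^2p}+O\left(\frac1{d\lambda}\right)\right)
+O\left(\frac{AB}{p^2}\right).
$$
The sum of $\mu(d)/d^2$ over this range is $6/\pi^2+O(1/p)$, which
completes the proof.
\end{proof}

\subsection{Linear relations among modular roots}

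Let $(\nu,\kappa)$ be $(2,3)$ or $(3,2)$. A positive integer is
\emph{$\nu$-free} if it is not divisible by the $\nu$-th power of any
prime. Fix $m\ge2$, and let $T_p(D,K)$ be the number of tuples
$(k_i,d_i)_{1\le i\le2m}$ of positive integers $k_i\le K$ and $\nu$-free
integers $d_i\le D$ for which there are $y_i\in\overline\F_p$ with
$$
y_i^\nu=d_i^\kappa\quad(1\le i\le2m)\mand
\sum_{i\le m}k_iy_i=\sum_{i>m}k_iy_i.
$$

\begin{lemma}
\label{lem:roots}
If $1\le K\le D\le x$, then
$$
\sum_{p\le P}T_p(D,K)\ll P(DK)^m+(DK)^{2m}\log x.
$$
\end{lemma}

\begin{proof}
There is a polynomial $G$ with integer coefficients such that
$$
G(X_1^\nu,\ldots,X_{2m}^\nu)
=\prod_{\zeta_1^\nu=\cdots=\zeta_{2m}^\nu=1}
(\zeta_1X_1+\cdots+\zeta_{2m}X_{2m}),
$$
and the left side is divisible by $X_1+\cdots+X_{2m}$ over $\Z$. Put
$e_i=1$ for $i\le m$ and $e_i=-1$ for $i>m$. If a tuple is counted by
$T_p(D,K)$, then the substitution $X_i=e_ik_iy_i$ shows that $p$ divides
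the integer
$$
G\bigl((e_1k_1)^\nu d_1^\kappa,\ldots,
(e_{2m}k_{2m})^\nu d_{2m}^\kappa\bigr).
$$
This integer has size at most $x^{O(1)}$, so the tuples for which it is
nonzero contribute $O((DK)^{2m}\log x)$.

If it vanishes, then $\sum_i\zeta_ie_ik_id_i^{\kappa/\nu}=0$ for some
complex $\nu$-th roots of unity $\zeta_i$. By a theorem of
Besicovitch~\cite{Bes}, the positive real numbers $d^{\kappa/\nu}$, with
$d$ running over the $\nu$-free integers, are linearly independent over
$\Q$. Being real, they are also independent over $\Q(\sqrt{-3})$. Group
the indices $i$ according to the value of $d_i$. Then
$\sum\zeta_ie_ik_i=0$ in each group. So each group has at least two
members, and one of its $k_i$ is determined by the others. If there are
$r$ groups, then $r\le m$ and the number of tuples is
$\ll D^rK^{2m-r}\le(DK)^m$. Each tuple is counted for at most $P$
primes.
\end{proof}

\subsection{Character sums and discrepancy}

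The following consequence of a result of Garaev is the case $\eta=1/24$
of~\cite[Lemma~3]{BaSh}.

\begin{lemma}
\label{lem:char}
Let $U\ge x^\eps$. For all primes $p\le x$, apart from at most
$x^{11/12+o(1)}$ of them, every nonprincipal character $\chi$ modulo $p$
satisfies $|\sum_{n\le U}\chi(n)|\le U^{23/24}$.
\end{lemma}

\begin{lemma}
\label{lem:ET}
Let $s_1,\ldots,s_X\in\Fp$, and let $V,K$ be positive integers with
$KV\ge p$. The number of pairs $(i,v)$ with $|v|\le V$ and
$v\equiv s_i\pmod p$ is
$$
\frac{(2V+1)X}p+O\left(\frac XK+\frac Vp\sum_{k=1}^K
\Bigl|\sum_{i=1}^X\ep(ks_i)\Bigr|\right).
$$
\end{lemma}

\begin{proof}
Complete periods of $v$ contribute exactly their share of the main
term. The remaining values correspond to an arc of $\mathbb R/\Z$ of
length $\beta\le(2V+1)/p$. By the Erd\H os--Tur\'an inequality, in the
form of~\cite[Chapter~1, Theorem~1]{Mont}, the number of points $s_i/p$
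in this arc differs from $\beta X$ by at most
$$
\frac X{K+1}+2\sum_{k=1}^K\left(\frac1{K+1}+\beta\right)
\Bigl|\sum_{i=1}^X\ep(ks_i)\Bigr|.
$$
It remains to note that $1/K\le V/p$.
\end{proof}

\section{Main Results}

\subsection{A sieve for isogeny classes}

For a set $\cJ\subset\Q$, let $n_p(t;\cJ)$ be the number of classes in
$\cI_p(t)$ whose $j$-invariant is the reduction of an element of $\cJ$.

\begin{theorem}
\label{thm:sieve}
Fix $C>0$. Let $\cJ$ be a set of at most $N$ rational numbers of height
at most $x^C$, where $N\ge1$, and let $\cT$ be a set of $L\ge1$
integers. Then, for $2\le P\le x$, we have
$$
\sum_{p\le P}\,\sum_{t\in\cT}n_p(t;\cJ)
\le L^{3/4}N^{1/2}P^{9/8}x^{o(1)}.
$$
\end{theorem}

\begin{proof}
We may assume that $\cT\subset[-2\sqrt P,2\sqrt P]$, so that
$L\le5\sqrt P$. There are thirteen rational $j$-invariants with complex
multiplication. They contribute $O(P)$, and we remove them from $\cJ$.
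Put
$$
z=L^{1/4}N^{-1/2}P^{3/8}\le2\sqrt P.
$$
The required bound is $LP^{3/2}z^{-1}x^{o(1)}$. For bounded $z$ it
follows from Lemma~\ref{lem:size}, so we assume that $z\ge163$.

Let $\cL$ be the set of all primes in $(z,2z]$, and let
$M=\#\cL\gg z/\log z$. Call a pair $(p,t)$ \emph{good} if at least
$M/4$ primes of $\cL$ split for it. By Lemmas~\ref{lem:size}
and~\ref{lem:split}, the other pairs contribute at most
$LP^{3/2}z^{-1}x^{o(1)}$.

Fix a good pair, and let $k\ge M/4$ be the number of primes of $\cL$
which split for it. Let $\cX\subseteq\cI_p(t)$ be the set counted by
$n=n_p(t;\cJ)$, and put $h=\#\cI_p(t)$. By Lemma~\ref{lem:perm} we have
$k$ subsets $\sigma_\ell(\cX)$ of $\cI_p(t)$, each with $n$ elements.
The Cauchy inequality, applied to the sum of their indicator functions,
gives
$$
(kn)^2\le h\,(kn+Q_{p,t}),\qquad\text{where}\quad
Q_{p,t}=\sum_{\ell\ne\ell'}
\#\bigl(\sigma_\ell(\cX)\cap\sigma_{\ell'}(\cX)\bigr).
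$$
Hence $kn\le h+(hQ_{p,t})^{1/2}$, and by Lemma~\ref{lem:size},
\begin{equation}
\label{eq:np}
n_p(t;\cJ)\le M^{-1}\left(P^{1/2}+P^{1/4}Q_{p,t}^{1/2}\right)x^{o(1)}.
\end{equation}

Let $Q$ be the sum of $Q_{p,t}$ over all good pairs. It counts tuples
$(p,t,\ell,\ell',E,E')$ with $\sigma_\ell(E)=\sigma_{\ell'}(E')$, where
$j(E)$ and $j(E')$ are the reductions of some $J,J'\in\cJ$. There are at
most $M^2N^2$ choices for $(\ell,\ell',J,J')$. For each of them,
Lemmas~\ref{lem:perm} and~\ref{lem:Phi} leave $O(z^2\log x)$ choices for
$p$. There are then at most $36$ choices for $(E,E')$, and $E$
determines $t$. Thus
$$
Q\ll M^2N^2z^2\log x.
$$
We now sum~\eqref{eq:np} over the good pairs, of which there are at
most $LP$. By the Cauchy inequality, their contribution is at most
$$
\left(LP^{3/2}z^{-1}+L^{1/2}P^{3/4}Nz\right)x^{o(1)}.
$$
The two terms are equal by the choice of $z$, and the theorem follows.
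\end{proof}

For a single trace and $P=x$, this saves a power of $x$ over
Lemma~\ref{lem:size} whenever $N\le x^{3/4-\eps}$. Each isogeny class
has at most $x^{1/2+o(1)}$ elements, so $\cJ$ may be much larger than
any one of them.

\subsection{Families with a rational parameter}

Fix $f,g$ satisfying~\eqref{eq:nondeg}. Let $\cW_p(t)$ be the set of
$w\in\Fp$ for which $\Delta(w)\ne0$ and $\E(w)$ has trace $t$. Then
\begin{equation}
\label{eq:swap}
\sum_{\xi\in\cF(A,B)}\pi_\xi(t;x)
=\sum_{p\le x}\,\sum_{w\in\cW_p(t)}R_p(w).
\end{equation}
The polynomials $f^3$ and $\Delta$ are linearly independent over $\Q$,
hence modulo every large prime. So the fibres of the map
$w\mapsto j(w)$ on $\Fp$ have $O(1)$ elements, for all $p$. In
particular,
\begin{equation}
\label{eq:W}
\#\cW_p(t)\ll p^{1/2}(\log p)^2.
\end{equation}

Now let $\cG$ be a set of at most $N$ rational numbers of height at most
$x^2$, and let $\cG_p$ be the set of their reductions modulo $p$. If
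$\xi\in\cG$ reduces to $w\in\cW_p(t)$, then $\Delta(\xi)\ne0$ and
$j(\xi)$ reduces to $j(w)$. We apply Theorem~\ref{thm:sieve} to the set
of these values $j(\xi)$, on each dyadic range of primes. For any set
$\cT$ of $L$ integers, this gives
\begin{equation}
\label{eq:G}
\sum_{p\le x}\frac1p\sum_{t\in\cT}\#\bigl(\cW_p(t)\cap\cG_p\bigr)
\le L^{3/4}N^{1/2}x^{1/8+o(1)}.
\end{equation}

\begin{theorem}
\label{thm:Farey}
Suppose that $A,B\le x\le AB$, and let $\cT$ be a set of $L\ge1$
integers in $[-2\sqrt x,2\sqrt x]$. Then
$$
\sum_{p\le x}\,\sum_{t\in\cT}\,\sum_{w\in\cW_p(t)}
\left|R_p(w)-\frac{6AB}{\pi^2p}\right|
\le L^{7/8}(AB)^{3/4}x^{13/16+o(1)}.
$$
In particular, if $AB\ge x^{5/4+\eps}$, then uniformly in $t$ we have
$$
\sum_{\xi\in\cF(A,B)}\pi_\xi(t;x)=\frac{6AB}{\pi^2}
\left(\sum_{p\le x}\frac{\#\cW_p(t)}p+O\bigl(x^{1/2-\eps/5}\bigr)\right).
$$
\end{theorem}

\begin{proof}
Put
$$
Y=\tfrac12L^{1/8}(AB)^{1/4}x^{-5/16}.
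$$
The required bound is $ABLx^{1/2+o(1)}/Y$. Since $AB\ge x$, the first
part of Lemma~\ref{lem:lattice} shows that every term of the sum is
$O(AB/p)$. In view of~\eqref{eq:W}, this settles the case $Y<1$. As
$L\le5\sqrt x$, we may thus assume that
$$
1\le Y\le(AB/x)^{1/4}\le\min\{A,B\}^{1/4}.
$$

By Lemma~\ref{lem:lattice} and~\eqref{eq:W}, the terms with
$\lambda_p(w)\ge Yp/(AB)$ contribute
$$
\ll ABL\sum_{p\le x}p^{1/2}(\log p)^2
\left(\frac1{p^2}+\frac{\log x}{Yp}\right)\le ABLx^{1/2+o(1)}/Y.
$$

For each remaining term, $\Lambda_p(w)$ contains a nonzero point
$(a,b)$ with
$$
|a|<Yp/B\le p\mand|b|<Yp/A\le p.
$$
Here $p\nmid b$, since otherwise $a=b=0$. Hence $w\in\cG_p$, where
$$
\cG=\{a/b~:~|a|\le Yx/B,\ 1\le b\le Yx/A\}.
$$
This set does not depend on $p$, and it has at most $N=3Y^2x^2/(AB)$
elements. By~\eqref{eq:G}, the remaining terms contribute at most
$$
AB\,L^{3/4}N^{1/2}x^{1/8+o(1)}=L^{3/4}(AB)^{1/2}Yx^{9/8+o(1)}.
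$$
Substituting the value of $Y$, we obtain the first assertion. The
second follows from~\eqref{eq:swap} and the case $L=1$; it is trivial
if $|t|>2\sqrt x$.
\end{proof}

\begin{cor}
\label{cor:j}
Let $f=3Z(1728-Z)$ and $g=2Z(1728-Z)^2$, so that $j(Z)=Z$. Fix an
integer $t$ and $\eps>0$. Then, uniformly for $A,B\le x$ with
$AB\ge x^{5/4+\eps}$, we have
$$
\frac1{\#\cF(A,B)}\sum_{\xi\in\cF(A,B)}
\frac{\pi_\xi(t;x)+\pi_\xi(-t;x)}2\sim C_t\cdot\frac{\sqrt x}{\log x}
\qquad(x\to\infty).
$$
\end{cor}

\begin{proof}
Here $\Delta(w)\ne0$ means that $w\ne0,1728$. Each such $w$ is the
$j$-invariant of exactly $p-1$ curves $\E_{r,s}$, all with $rs\ne0$, and
their traces agree with that of $\E(w)$ up to sign. Therefore
$$
\#\cS_p(t)+\#\cS_p(-t)=(p-1)\bigl(\#\cW_p(t)+\#\cW_p(-t)\bigr).
$$
Since $A,B\ge x^{1/4}$, we have $\#\cF(A,B)\sim6AB/\pi^2$. As
$C_{-t}=C_t$, the result follows from Theorem~\ref{thm:Farey} and
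Lemma~\ref{lem:DP}.
\end{proof}

For coprime positive integers $a,b$, let $\pi^{\rm F}_{a,b}(x)$ be the
number of primes $p\le x$ with $p\nmid ab(a-b)$ at which the Frey curve
$Y^2=X(X-a)(X-b)$ is supersingular. Let $h(-p)$ be the class number of
$\Q(\sqrt{-p})$.

\begin{cor}
\label{cor:Frey}
If $A,B\le x$ and $AB\ge x^{5/4+\eps}$, then
$$
\sum_{a/b\in\cF(A,B)}\pi^{\rm F}_{a,b}(x)=\frac{18AB}{\pi^2}
\sum_{\substack{p\le x\\ p\equiv3\ (\mathrm{mod}\ 4)}}\frac{h(-p)}p
+O\bigl(ABx^{1/2-\eps/5}\bigr).
$$
The sum over $p$ has size $x^{1/2+o(1)}$.
\end{cor}

\begin{proof}
The Frey curve is a quadratic twist of the Legendre curve with
parameter $a/b$. The Legendre family is given by $f=-27(Z^2-Z+1)$ and
$g=-27(Z+1)(Z-2)(2Z-1)$. For this family, $\#\cW_p(0)$ equals $3h(-p)$
if $p\equiv3\pmod4$ and $0$ otherwise; see~\cite{AuTop}. Now apply
Theorem~\ref{thm:Farey}. The last assertion follows from Siegel's
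theorem.
\end{proof}

For smaller boxes we obtain an upper bound. When $T\le\sqrt x$, it
replaces the right side of~\eqref{eq:ShaShp} by $Tx^{9/8+o(1)}$, for
every family.

\begin{cor}
\label{cor:small}
If $AB\le x$, then uniformly in $t$ we have
$$
\sum_{\xi\in\cF(A,B)}\pi_\xi(t;x)\le(AB)^{1/2}x^{9/8+o(1)}.
$$
\end{cor}

\begin{proof}
By Lemma~\ref{lem:lattice} we have $R_p(w)\le3x/p$.
Use~\eqref{eq:swap}, and then~\eqref{eq:G} with $\cG=\cF(A,B)$.
\end{proof}

\subsection{Thin boxes of Weierstra\ss\ equations}

We omit the curves with $ab=0$. They have complex multiplication, and
for $t=0$ they would dominate the sum over a thin box.

\begin{theorem}
\label{thm:thin}
Fix an integer $m\ge2$ and $\eps>0$. There is $\delta>0$ such that, for
all $A,B\le x$ satisfying~\eqref{eq:new2} and all integers $t$, we have
$$
\frac1{4AB}\sum_{0<|a|\le A}\,\sum_{0<|b|\le B}\pi_{a,b}(t;x)
=\sum_{p\le x}\frac{\#\cS_p(t)}{p^2}+O\bigl(x^{1/2-\delta}\bigr).
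$$
For fixed $t$, the right side is asymptotic to $C_t\sqrt x/\log x$.
\end{theorem}

\begin{proof}
Let $U=\min\{A,B\}$ and $V=\max\{A,B\}$. Put $(\nu,\kappa)=(2,3)$ if
$A\le B$. Otherwise put $(\nu,\kappa)=(3,2)$ and interchange the
coordinates in $\cS_p(t)$. For $r\in\Fp$, let $\cS_{p,r}$ be the set of
$s$ with $(r,s)\in\cS_p(t)$; it is empty for $r=0$. An isomorphism class
contains at most $2\nu$ pairs with a given $r\ne0$. Hence, for all
$u\in\Fp^*$,
\begin{equation}
\label{eq:fibre}
\cS_{p,ru^{2\nu}}=u^{2\kappa}\cS_{p,r}\mand
\#\cS_{p,r}\ll p^{1/2}(\log p)^2.
\end{equation}
Put $K=\lceil x^{1+\eps/2}/V\rceil$. By~\eqref{eq:new2} we have
$U\ge x^{1/(2m)}$ and
\begin{equation}
\label{eq:K}
K\ll x^{1/(4m)-\eps/2},\qquad K/U\ll x^{-1/(2m)-\eps/2}.
\end{equation}

For each curve, there are $O(\log x)$ primes dividing $ab$. So, up to
$O(UV\log x)$, the double sum in the theorem counts the triples
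$(p,n,v)$ with $p\le x$, $0<|n|\le U$, $|v|\le V$ and
$v\bmod p\in\cS_{p,n}$. By Lemma~\ref{lem:ET} and~\eqref{eq:fibre},
their number is
\begin{equation}
\label{eq:ETsum}
(2V+1)\sum_{p\le x}\frac{X_p}p
+O\left(UVx^{1/2-\eps/2+o(1)}+V\sum_{p\le x}\frac{\Sigma_p}p\right),
\end{equation}
where
$$
X_p=\sum_{0<|n|\le U}\#\cS_{p,n},\qquad
\Sigma_p=\sum_{k=1}^K\Bigl|\sum_{0<|n|\le U}\,
\sum_{s\in\cS_{p,n}}\ep(ks)\Bigr|.
$$

We first treat the main term. By~\eqref{eq:fibre}, the function
$r\mapsto\#\cS_{p,r}$ is a linear combination of the multiplicative
characters of order dividing $2\nu$. Its coefficients are
$O(p^{1/2}(\log p)^2)$, and that of the principal character is
$\#\cS_p(t)/(p-1)$. Outside the exceptional set of
Lemma~\ref{lem:char}, we therefore have
$$
X_p=\frac{2U\,\#\cS_p(t)}p
+O\left(p^{1/2}(\log p)^2\bigl(U/p+U^{23/24}\bigr)\right).
$$
For the exceptional primes this holds with $U$ in place of $U^{23/24}$,
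and the sum of $p^{-1/2}$ over them is at most $x^{11/24+o(1)}$. Thus,
for some $\delta>0$, the first term in~\eqref{eq:ETsum} is
$$
4UV\sum_{p\le x}\frac{\#\cS_p(t)}{p^2}+O\bigl(UVx^{1/2-\delta}\bigr).
$$

It remains to estimate $\Sigma_p$. We remove the absolute values by
inserting factors $\omega_{p,k}$ of modulus one. Write $n=\pm dc^\nu$
with $c\ge1$ and $d$ being $\nu$-free, and put $D_c=U/c^\nu$. The number
of $n$ with $D_c<K$ is
$$
\ll\sum_{d<K}(U/d)^{1/\nu}\ll U^{1/\nu}K^{1-1/\nu}\ll(UK)^{1/2}.
$$
These contribute at most $U^{1/2}K^{3/2}p^{1/2}x^{o(1)}$ to $\Sigma_p$.

Now fix the sign and an integer $c$ with $D_c\ge K$. For each $p$, we
split the integers $n=\pm dc^\nu$ prime to $p$ according to their coset
modulo the $2\nu$-th powers in $\Fp^*$. There are at most six cosets.
Consider one of them, with representative $r$. Write $n=ru_d^{2\nu}$ in
$\Fp$ and put $z_d=u_d^{2\kappa}$. By~\eqref{eq:fibre}, the
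contribution of this coset to $\Sigma_p$ has modulus at most
\begin{equation}
\label{eq:piece}
\sum_{s\in\cS_{p,r}}|F_p(s)|,\qquad\text{where}\quad
F_p(s)=\sum_{k=1}^K\omega_{p,k}\sum_d\ep(kz_ds)
\end{equation}
and $d$ runs over a set of $\nu$-free integers up to $D_c$. We have
$z_d^\nu=\gamma d^\kappa$, where $\gamma=(\pm c^\nu/r)^\kappa\ne0$ does
not depend on $d$. Dividing all the $z_d$ by one $\nu$-th root of
$\gamma$ in $\overline\F_p$, we see from orthogonality that
$$
\sum_{s\in\Fp}|F_p(s)|^{2m}\le p\,T_p(D_c,K).
$$
Let $P\le x$. By H\"older's inequality, \eqref{eq:fibre} and
Lemma~\ref{lem:roots}, the sum of~\eqref{eq:piece} over $P/2<p\le P$
and over the cosets is at most
\begin{align*}
&\bigl(P^{3/2}\bigr)^{1-1/(2m)}
\left(P^2(D_cK)^m+P(D_cK)^{2m}\right)^{1/(2m)}x^{o(1)}\\
&\qquad\le P^{3/2}\left(P^{1/(4m)}(D_cK)^{1/2}
+P^{-1/(4m)}D_cK\right)x^{o(1)}.
\end{align*}
We sum over $c$, using $\sum_cD_c^{1/2}\ll U^{1/2}\log x$ and
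$\sum_cD_c\ll U$, and then over the dyadic ranges. This gives
$$
\sum_{p\le x}\frac{\Sigma_p}p\le Ux^{1/2+o(1)}
\left(x^{1/(4m)}(K/U)^{1/2}+Kx^{-1/(4m)}+K(K/U)^{1/2}\right).
$$
By~\eqref{eq:K}, the expression in parentheses is $O(x^{-\eps/4})$.
Inserting this in~\eqref{eq:ETsum} proves the first assertion, and the
second is Lemma~\ref{lem:DP}.
\end{proof}

\section{Further Applications}

For a set of $L$ traces, the bound of Theorem~\ref{thm:Farey} is smaller
than $ABL\sqrt x$ by a power of $x$ when
$$
AB\ge x^{5/4+\eps}L^{-1/2}.
$$
This interpolates between~\eqref{eq:new1} for one trace
and~\eqref{eq:BS} for a positive proportion of all traces. As an
example, James and Yu~\cite{JamYu} study the primes at which the trace
is a perfect power, and the case of squares is singled out at the end
of~\cite{BaSh}. Here $L\asymp x^{1/4}$. For the family of
Corollary~\ref{cor:j}, the theorems of Deuring and Siegel show that the
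main term has size $ABx^{3/4+o(1)}$. We thus obtain an asymptotic
formula for the mean number of primes at which the absolute value of
the trace is a square, as soon as $AB\ge x^{9/8+\eps}$.

The exponent $5/4$ is determined by the range $N\le x^{3/4-\eps}$ in
which Theorem~\ref{thm:sieve} is nontrivial. By the proof of
Theorem~\ref{thm:Farey}, a power saving for all $N\le x^{1-\eps}$ would
extend Corollaries~\ref{cor:j} and~\ref{cor:Frey} to the full
range~\eqref{eq:BS}. Our argument uses one isogeny at a time. To go
further along these lines, one would need to bound the number of primes
at which several modular polynomials vanish simultaneously on tuples of
small fractions. We leave this as an open problem.

\end{document}
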